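\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof of the Alekseevskii Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

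\begin{document}

\begin{abstract}
We give a short, self-contained proof that homogeneous Einstein manifolds of negative Ricci curvature are diffeomorphic to Euclidean space. This was shown by Berichon in dimension at most 10, with a few exceptions, and by B\"ohm and Lafuente in general. We write the maximum principle of B\"ohm and Lafuente as a formula for the Hessian of one convex function, and we use Jacobi fields along its gradient lines to show that a minimal parabolic subgroup acts transitively. No classification and no prior structure theory of homogeneous Einstein spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{Einstein} metric on a manifold $\M$ is a Riemannian metric $g$ with $\Ric(g)=\lambda g$ for a constant $\lambda$. For homogeneous metrics, the sign of $\lambda$ largely determines the topology. The manifold is compact when $\lambda>0$ by the Bonnet--Myers theorem, flat when $\lambda=0$ \cite{AK}, and non-compact when $\lambda<0$ \cite{Boc}. For the last case, Alekseevskii proposed the following

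\begin{conjecture}[{\cite[7.57]{Bes}}]
If $(\M^n,g)$ is connected, homogeneous and Einstein with $\lambda<0$, then $\M^n$ is diffeomorphic to $\R^n$.
\end{conjecture}

The conjecture was first approached one dimension at a time. Dimension 4 is covered by \cite{Jen}. Up to a few exceptional spaces, dimension 5 was treated in \cite{Nik} and dimensions up to 8 in \cite{AL}, where the non-semisimple case was also settled up to dimension 10. Berichon \cite{Ber} then proved the conjecture for simply-connected, de Rham irreducible spaces of dimension at most 10, other than the universal covers of $\mathsf{Sp}(1,1)/\Delta\mathsf{U}(1)$, $\mathsf{Sp}(1,1)$, $\mathsf{Sp}(2,\R)$, $\mathsf{SL}_3(\R)$, $\mathsf{SU}(2,1)$ and $\mathsf{SL}_2(\C)$. The general case is due to B\"ohm and Lafuente \cite{BL23}. Recently, Martinez Wagner \cite{MW} derived it again from a splitting theorem, whose proof builds on the structure results of \cite{BL23}.

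Our aim is to give a short proof, from textbook facts only, of the following

\begin{maintheorem}\label{thm:A}
A connected homogeneous Einstein manifold $(\M^n,g)$ with $\lambda<0$ is isometric to a simply-connected solvable Lie group with a left-invariant metric, and is diffeomorphic to $\R^n$.
\end{maintheorem}

Nothing is assumed about the dimension, the fundamental group or the de Rham decomposition. Hence Theorem \ref{thm:A} contains the main theorem of \cite{Ber}, and covers its six exceptions as well.

The tool behind Theorem \ref{thm:A} is a reduction of the transitive group. In \S2 we attach to a connected Lie group $\G$ a minimal parabolic subgroup $\Q$, together with a nilpotent ideal $\mf n$ of its Lie algebra $\mf q$. When $\G$ is semisimple, $\mf n$ is the nilpotent part of an Iwasawa decomposition.

\begin{maintheorem}\label{thm:B}
Suppose $\Ric(g)=-g$, and let $\G$ be a closed, connected, transitive group of isometries of $(\M,g)$. Then the identity component of $\Q$ is transitive. Moreover, for each $p\in\M$, the Killing fields in $\mf q$ which are orthogonal to $\mf n$ at $p$ form a subalgebra.
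\end{maintheorem}

In particular, if $\dim\G$ is minimal, then its Lie algebra has no non-compact simple ideal. For the ideal $\mf{sl}_2(\R)$ of a semisimple algebra, this is the main tool of \cite{Ber}.

To prove Theorem \ref{thm:B}, we compare a weighted volume $e^f$ of the Killing fields in $\mf n$ with a positive harmonic function $e^{-u}$. The maximum principle shows that $\Hess u$ is positive definite along $\mf n$ and zero orthogonally to it. So, backwards along a gradient line of $u$, the fields in $\mf n$ decay exponentially, while the components of any Killing field orthogonal to $\mf n$ are affine. The Killing form makes these two rates incompatible unless $\Q$ is transitive. Theorem \ref{thm:A} then follows from one trace of the Einstein equation and one use of Bochner's formula.

The closest earlier work is \cite{BL23}, to which we owe the use of a cocompact subgroup and the first half of the argument. Our $f$ is their logarithmic $\beta^+$-volume, our $u$ stands in for their modified Helmholtz decomposition, and Proposition \ref{prop:hess} is their first maximum principle, computed on $\M$ rather than on orbit spaces. Transitivity of $\Q$ is also a step in \cite{BL23}; compare \cite{BL25}. There it is reached by proving that the orbits of $\mf n$ are nilsolitons, that an auxiliary solvable group carries an Einstein metric, that a mean curvature vector is tangent to the orbits of that group, and a further algebraic curvature estimate, starting from the structure theory of \cite{LL,JP,AL}. The main simplification here is that the Jacobi field argument replaces all of this.

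The weights in Lemma \ref{lem:weights} and their positivity are due to Lauret \cite{Lau}, and the argument for their uniqueness is Kempf's \cite{Kem}. We obtain positivity from the weight filtration of a nilpotent endomorphism, which avoids the stratification of the space of brackets. The use of the Hahn--Banach theorem in Lemma \ref{lem:harmonic} is borrowed from the construction of harmonic measures on foliations \cite{Can}. The statements in \S4 are essentially known from \cite{Heb,LL,JP}, as are the ideas of tracing against commutators $[Z,Z^t]$ and of excluding compact factors by a Bochner argument. We include direct proofs of all of these.

The algebraic preparations are in \S2. Theorem \ref{thm:B} is proved in \S3, the spaces it leaves are described in \S4, and Theorem \ref{thm:A} is deduced in \S5.

\section{Preliminaries}

Throughout, $\M$ is connected, $g=\ip{\cdot}{\cdot}$ is scaled so that $\Ric(g)=-g$, and $\Delta=\tr\Hess$. We fix a closed, connected, transitive group of isometries $\G$, for instance the identity component of the isometry group. Its action is proper. We regard its Lie algebra $\mf g$ as an algebra of Killing fields, with the bracket of vector fields. The adjoint action of $s\in\G$ is then the push-forward $s_*$, and $(\exp X)_*=e^{-\ad X}$. For a subspace $\mf v\subseteq\mf g$, we write $\mf v_p\subseteq T_p\M$ for its space of values at $p$.

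For Killing fields $X,Y,Z$, the endomorphism $\nabla X$ is skew-symmetric, we have $X\ip YZ=\ip{[X,Y]}{Z}+\ip{Y}{[X,Z]}$, and the formulas of Koszul and Bochner read
\begin{align}
2\ip{\nabla_XY}{Z}&=\ip{[X,Y]}{Z}+\ip{[X,Z]}{Y}+\ip{X}{[Y,Z]},\label{eq:koszul}\\
\tfrac12\Delta|X|^2&=|\nabla X|^2+|X|^2.\label{eq:bochner}
\end{align}
We also recall the Ricci curvature of a homogeneous space \cite[7.38]{Bes}. Let $\mf m$ be a reductive complement with orthonormal basis $\{e_i\}$, let $B$ be the Killing form of the transitive group, and define $H\in\mf m$ by $\ip HX=\tr\ad X$. Then for $X\in\mf m$,
\begin{equation}\label{eq:ricci}
\begin{split}
\Ric(X,X)={}&-\tfrac12\sum_i|[X,e_i]_{\mf m}|^2+\tfrac14\sum_{i,j}\ip{[e_i,e_j]_{\mf m}}{X}^2\\
&-\tfrac12B(X,X)-\ip{[H,X]_{\mf m}}{X}.
\end{split}
\end{equation}

Let $\mf r$ be the radical of $\mf g$. By Levi's theorem, $\mf g/[\mf g,\mf r]=\mf l\oplus\mf z$ with $\mf l$ semisimple and $\mf z$ central. The group $\G$ acts on this quotient through a surjection onto the adjoint group of $\mf l$. Let $\mathsf K_0\mathsf A_0\mathsf N_0$ be an Iwasawa decomposition of the adjoint group, and let $\mathsf M_0$ be the centraliser of $\mathsf A_0$ in the compact group $\mathsf K_0$ \cite[Chapter VI]{Kna}. Compact factors of $\mf l$ are allowed, and lie in $\mf m_0$.

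\begin{definition}
The \textit{minimal parabolic subgroup} $\Q$ is the preimage of $\mathsf M_0\mathsf A_0\mathsf N_0$ in $\G$. Its Lie algebra $\mf q$ is the preimage of $\mf m_0\oplus\mf a_0\oplus\mf n_0\oplus\mf z$ under $\mf g\to\mf l\oplus\mf z$. We denote by $\mf n$ the preimage of $\mf n_0$ under the same map, and set $m=\dim\mf n$.
\end{definition}

\begin{lemma}\label{lem:parabolic}
In the notation above:
\begin{enumerate}
\item $\Q$ acts properly on $\M$, and some compact set meets every orbit;
\item $\Q$ preserves $\mf n$ and an inner product on $\mf q/\mf n$, so that for $s\in\Q$,
\[
\delta(s):=\bigl|\det (s_*|_{\mf q})\bigr|=\bigl|\det (s_*|_{\mf n})\bigr|;
\]
\item there is a $\G$-invariant bilinear form $\kappa$ on $\mf g$ such that every linear functional vanishing on $\mf q$ equals $\kappa(Z,\cdot)$ for some $Z\in\mf n$;
\item if $X\in\mf n$, then $\ad X$ is nilpotent on $\mf g$. If also $X\neq0$, then $\exp X$ has no fixed point, and so $X$ has no zero.
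\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\Q$ is closed and $\G/\Q=\mathsf K_0/\mathsf M_0$ is compact, which gives (1). For (2), $\mathsf M_0\mathsf A_0\mathsf N_0$ normalises $\mf n_0$, and acts on $\mf q/\mf n\simeq\mf m_0\oplus\mf a_0\oplus\mf z$ through the compact group $\mathsf M_0$. For (3), pull back the Killing form of $\mf l$, for which $\mf n_0$ is the orthogonal space of $\mf m_0\oplus\mf a_0\oplus\mf n_0$.

On each composition factor of the $\mf g$-module $\mf g$, the ideal $[\mf g,\mf r]$ acts trivially \cite[Chapter I, \S5.3]{Bou}, and $\mf n_0$ acts nilpotently, as it does on any finite-dimensional $\mf l$-module. Hence $\ad X$ is nilpotent. If $\exp X$ fixes a point, then the unipotent map $e^{\ad X}$ lies in a compact group, so $\ad X=0$. Then $|X|$ is constant by transitivity, and \eqref{eq:bochner} gives $X=0$.
\end{proof}

In particular, $\mf n$ is nilpotent. A basis $X_1,\dots,X_m$ of $\mf n$ and \textit{weights} $\beta\in\R^m$ define a filtration $F_t=\Span\{X_i:\beta_i\geq t\}$, $t\in\R$, to which we say the basis is \textit{adapted}. The filtration determines the weights up to order. By the Gram--Schmidt process, a filtration has an adapted orthonormal basis for any inner product. Any two filtrations, like any two flags, have a common adapted basis.

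\begin{definition}
A filtration is \textit{admissible} if $[F_t,F_{t'}]\subseteq F_{t+t'}$ for all $t,t'$. In any adapted basis, with $[X_i,X_j]=\sum_kc_{ijk}X_k$, this is equivalent to
\begin{equation}\label{eq:admissible}
c_{ijk}^2(\beta_k-\beta_i-\beta_j)\geq0\quad\text{for all }i,j,k.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:weights}
There is an admissible filtration of $\mf n$, with weights $\beta_1\geq\dots\geq\beta_m$, such that:
\begin{enumerate}
\item $\sum\beta_i^2=\sum\beta_i$;
\item every automorphism $\varphi$ of $\mf n$ preserves the filtration and, with $\beta_{m+1}=0$,
\[
\sum_{k=1}^m(\beta_k-\beta_{k+1})\log\bigl|\det(\varphi|_{F_{\beta_k}})\bigr|=\log|\det\varphi|;
\]
\item $\beta_1,\dots,\beta_m$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an admissible filtration minimising $\sum(\beta_i-1)^2$. One exists because we may use orthonormal bases for a fixed inner product, and \eqref{eq:admissible} defines a non-empty closed subset of $\mathsf O(m)\times\R^m$. In a fixed basis, \eqref{eq:admissible} defines a convex cone of weights. Comparing two minimisers in a common adapted basis, we see by strict convexity that they agree. Hence the minimiser is preserved by all automorphisms. Moreover, in any adapted basis,
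\begin{equation}\label{eq:variation}
\sum(\beta_i-1)d_i\geq0\quad\text{whenever $\beta+\varepsilon d$ satisfies \eqref{eq:admissible} for small $\varepsilon>0$.}
\end{equation}
Taking $d=\pm\beta$ gives (1).

For (2), let $D$ act by $\log|z|$ on the generalised $z$-eigenspace of $\varphi$ in $\mf n\otimes\C$. Then $D$ is a real derivation, is diagonalisable over $\R$, and is a polynomial in $\varphi$. It therefore preserves the filtration, and is diagonal in some adapted basis, with entries $d_i$ satisfying $d_k=d_i+d_j$ whenever $c_{ijk}\neq0$. Applying \eqref{eq:variation} to $\pm d$ gives $\sum\beta_id_i=\sum d_i$, which is (2) after summation by parts.

For (3), note that the $F_t$ are ideals, being invariant under automorphisms. So $c_{ijk}\neq0$ also implies $\beta_k\geq\beta_i$ and $\beta_k\geq\beta_j$. The weights $\max(\beta_i,0)$ thus satisfy \eqref{eq:admissible}, and minimality gives $\beta_i\geq0$ for all $i$.

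Suppose $\beta_m=0$. Let $W_t=\Span\{X_i:\beta_i=t\}$, and let $\mu_0$ be the associated graded Lie bracket on $\mf n=\bigoplus W_t$, obtained by keeping only those $c_{ijk}$ with $\beta_k=\beta_i+\beta_j$. The nilpotent algebra $(W_0,\mu_0)$ has non-zero centre, which we may assume contains $X_m$. Then $N=\mu_0(X_m,\cdot)$ is a nilpotent derivation of $\mu_0$ which preserves each $W_t$ and vanishes on $W_0$. Choose the basis of each $W_t$ to consist of Jordan chains $X,NX,\dots,N^rX$, and along each chain let $d_i$ take the values $-r,-r+2,\dots,r$.

The maps $\mathrm{diag}(d)$ and $N$ are the images of the standard elements $h,e\in\mf{sl}_2(\R)$ in a representation on the vector space $\mf n$. In the induced representation on $\Lambda^2\mf n^*\otimes\mf n$, the vector $\mu_0$ is annihilated by $e$, so it is a sum of $h$-eigenvectors with non-negative eigenvalues. That is, $d_k\geq d_i+d_j$ for each non-zero structure constant of $\mu_0$. This remains true if we raise $d_m$ from $0$ to $2$, because $\mu_0(X_m,X_j)$ is either zero or the successor of $X_j$ in its chain. After this change, $\beta+\varepsilon d$ satisfies \eqref{eq:admissible} for small $\varepsilon>0$, since $\beta_k>\beta_i+\beta_j$ for all other non-zero $c_{ijk}$. But the $d_i$ sum to $2$ on $W_0$ and to $0$ on every other $W_t$. So $\sum(\beta_i-1)d_i=-2$, contradicting \eqref{eq:variation}.
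\end{proof}

\section{Proof of Theorem \ref{thm:B}}

In this section we construct the functions $f$ and $u$, compute the Hessian of $u$, and then follow its gradient lines. All bases of $\mf n$ are adapted to the filtration of Lemma \ref{lem:weights}, with weights in non-increasing order. Since the weights are positive,
\begin{equation}\label{eq:triangular}
c_{ijk}\neq0\quad\text{implies}\quad k<i\text{ and }k<j.
\end{equation}
By Lemma \ref{lem:parabolic}(4), the $X_i$ are linearly independent at every point. We may therefore define smooth functions on $\M$ by
\[
f_k=\log|X_1\wedge\dots\wedge X_k|,\qquad f=\sum_{k=1}^m(\beta_k-\beta_{k+1})f_k.
\]
If $\beta_k>\beta_{k+1}$, then $X_1,\dots,X_k$ span $F_{\beta_k}$. So a change of basis alters $f$ only by a constant. Since $|X|(sp)=|s_*^{-1}X|(p)$, Lemma \ref{lem:weights}(2) gives
\begin{equation}\label{eq:f}
f\circ s=f-\log\delta(s),\qquad s\in\Q.
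\end{equation}
Given $p\in\M$, choose the basis to be orthonormal at $p$, and define a symmetric endomorphism $b$ of $T_p\M$ by $bX_i=\beta_iX_i$ and $b=0$ on $\mf n_p^\perp$. It does not depend on the choice, its image is $\mf n_p$, and $|b|^2=\sum\beta_i^2=\sum\beta_i$.

\begin{lemma}\label{lem:volume}
We have $\Delta f\geq|b|^2$. If equality holds at $p$, then $\ip{\nabla_vX}{w}=0$ for all $X\in\mf n$ and $v,w\in\mf n_p^\perp$.
\end{lemma}

\begin{proof}
Take the $X_i$ orthonormal at $p$, and extend their values to an orthonormal basis $e_1,\dots,e_n$ of $T_p\M$. Put $\Gamma_{rij}=\ip{\nabla_{e_r}X_i}{e_j}$, which is skew in $r,j$. We have $f_k=\frac12\log\det P$, where $P=(\ip{X_i}{X_j})_{i,j\leq k}$ is the identity at $p$. Hence $\Delta f_k=\frac12\tr\Delta P-\frac12\sum_r|e_rP|^2$ at $p$, and by \eqref{eq:bochner},
\[
\Delta f_k=k+\sum_{i\leq k}\sum_{r,j}\Gamma_{rij}^2-\tfrac12\sum_{i,j\leq k}\sum_r(\Gamma_{rij}+\Gamma_{rji})^2.
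\]
If $i,j\leq k<r$, then $\Gamma_{rij}-\Gamma_{rji}=\ip{[X_i,X_j]}{e_r}=0$ by \eqref{eq:triangular}. So the terms with exactly one index greater than $k$ cancel between the two sums. If $r,i,j\leq m$, then \eqref{eq:koszul} gives
\[
2\Gamma_{rij}=c_{rij}+c_{rji}+c_{ijr},\qquad \Gamma_{rij}+\Gamma_{rji}=c_{rij}+c_{rji},
\]
and at most one of these three constants is non-zero, by \eqref{eq:triangular}. So the terms with all indices at most $k$ contribute $(\frac34-1)\sum_{r,j,i\leq k}c_{rji}^2$. Therefore
\[
\Delta f_k=k-\tfrac14\sum_{r,j,i\leq k}c_{rji}^2+\sum_{i\leq k}\sum_{r,j>k}\Gamma_{rij}^2.
\]
In the last sum, $\Gamma_{rij}=\frac12c_{rji}$ when $r,j\leq m$. Discard the terms in which exactly one of $r,j$ exceeds $m$, multiply by $\beta_k-\beta_{k+1}\geq0$, and sum over $k$. For $i<r,j\leq m$, the coefficient of $\frac14c_{rji}^2$ becomes $-\beta_{\max(r,j)}+(\beta_i-\beta_{\min(r,j)})$. Thus
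\[
\Delta f\geq\sum_i\beta_i+\tfrac14\sum_{r,j,i\leq m}c_{rji}^2(\beta_i-\beta_r-\beta_j)+\sum_{i\leq m}\beta_i\sum_{r,j>m}\Gamma_{rij}^2.
\]
Both claims follow from \eqref{eq:admissible} and the positivity of the weights.
\end{proof}

\begin{lemma}\label{lem:harmonic}
There is a smooth function $u$ on $\M$ such that $\Delta u=|\nabla u|^2$ and $u\circ s=u-\log\delta(s)$ for all $s\in\Q$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of smooth $\Q$-invariant functions. By Lemma \ref{lem:parabolic}(1), each $\phi\in\mathcal C$ attains its extrema, and looking at a minimum shows $\max\Delta\phi\geq0$. By the Hahn--Banach theorem, the zero functional on $\Delta\mathcal C$ extends to a linear functional $\Lambda$ on $\mathcal C$ with $\Lambda(\phi)\leq\max\phi$. Replacing $\phi$ by $-\phi$ gives $\Lambda(\phi)\geq\min\phi$.

For $\psi\in C_c^\infty(\M)$, let $\overline\psi(p)=\int_\Q\psi(qp)\,\mathrm dq$, using a right Haar measure. As the action is proper and isometric, $\overline\psi\in\mathcal C$ and $\overline{\Delta\psi}=\Delta\overline\psi$. So $\psi\mapsto\Lambda(\overline\psi)$ is a positive measure on $\M$ which annihilates every $\Delta\psi$. It is non-zero, since $\overline\psi>0$ whenever $\psi\geq0$ is positive on a set meeting every orbit. By Weyl's lemma and the strong maximum principle, its density is a smooth harmonic function $h>0$.

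Conjugation by $s\in\Q$ multiplies Haar measure by $\delta(s)$. Using right invariance,
\[
\overline{\psi\circ s}\,(p)=\int_\Q\psi(sqs^{-1}p)\,\mathrm dq=\delta(s)^{-1}\,\overline\psi(p).
\]
Hence $h\circ s^{-1}=\delta(s)^{-1}h$, and $u=-\log h$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:hess}
We have $\Hess u=b$ and $\Delta f=|b|^2$ everywhere.
\end{proposition}

\begin{proof}
For $X\in\mf n$ we have $\delta(\exp tX)=1$, so $Xu=0$ and
\[
\Hess u(X,X)=-\ip{\nabla_XX}{\nabla u}=\tfrac12\ip{\nabla|X|^2}{\nabla u}.
\]
At a point where the $X_i$ are orthonormal, $\nabla f=\frac12\sum\beta_i\nabla|X_i|^2$. It follows that $\ip{\nabla f}{\nabla u}=\ip{\Hess u}{b}$ at every point. Let $L=\Delta-2\ip{\nabla u}{\nabla\,\cdot\,}$. Bochner's formula for functions reads
\[
\tfrac12\Delta|\nabla u|^2=|\Hess u|^2+\ip{\nabla u}{\nabla\Delta u}-|\nabla u|^2.
\]
Since $\Delta u=|\nabla u|^2$, we obtain
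\begin{gather*}
L\bigl(\tfrac12|\nabla u|^2\bigr)=|\Hess u|^2-|\nabla u|^2,\\
Lf=\Delta f-2\ip{\Hess u}{b},\qquad Lu=-|\nabla u|^2.
\end{gather*}
Therefore $\Phi=\frac12|\nabla u|^2+f-u$ satisfies
\[
L\Phi=|\Hess u-b|^2+\bigl(\Delta f-|b|^2\bigr),
\]
and both terms are non-negative by Lemma \ref{lem:volume}. By \eqref{eq:f} and Lemma \ref{lem:harmonic}, $\Phi$ is $\Q$-invariant, so it attains a maximum. By the strong maximum principle it is constant, and both terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The vector field $\nabla u$ is $\Q$-invariant, hence bounded and complete. It is orthogonal to $\mf n$, so $\nabla_{\nabla u}\nabla u=b\nabla u=0$ and its integral curves are geodesics. Let $\gamma$ be the integral curve with $\gamma(0)=p$. The vector fields along $\gamma$ which are invariant under the flow of $\nabla u$ are the solutions of
\begin{equation}\label{eq:flow}
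J'=bJ.
\end{equation}
They are Jacobi fields, since they come from variations through geodesics. Every $Y\in\mf q$ commutes with $\nabla u$, and so solves \eqref{eq:flow}. For $X\in\mf n$ this has two consequences. First, $X'$ lies in $\mf n_{\gamma(t)}$, so these subspaces are parallel along $\gamma$. Second, $\ip{X'}{X}\geq\beta_m|X|^2$, so
\begin{equation}\label{eq:decay}
|X|(\gamma(t))\leq e^{\beta_mt}\,|X|(p)\qquad\text{for }t\leq0.
\end{equation}

Suppose that some unit vector at $p$ is orthogonal to $\mf q_p$, and extend it to a parallel field $V$ along $\gamma$. Then $V$ stays orthogonal to $\mf n$, so $bV=0=V'$. Thus $V$ solves \eqref{eq:flow}, and is a parallel Jacobi field. Every $Y\in\mf g$ is also a Jacobi field along $\gamma$, so the symmetry of the Jacobi operator gives
\[
\ip YV''=\ip{Y''}{V}=\ip{Y}{V''}=0.
\]
Hence the linear functional $Y\mapsto\ip{Y}{V(t)}$ on $\mf g$ is affine in $t$. It vanishes on $\mf q$ for all $t$, because it does so at $t=0$ and $\ip YV'=\ip{bY}{V}=0$ for $Y\in\mf q$. By Lemma \ref{lem:parabolic}(3), there are $Z,\widetilde Z\in\mf n$ with
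\[
\ip{Y}{V(t)}=\kappa(Z+t\widetilde Z,Y)\qquad\text{for all }Y\in\mf g,\ t\in\R.
\]
By Lemma \ref{lem:parabolic}(1), we may choose $t_j\to-\infty$ and $s_j\in\Q$ such that the unit vectors $v_j=\mathrm ds_j(V(t_j))$ converge to a unit vector $v\in T_x\M$. Put $Z_j=(s_j)_*(Z+t_j\widetilde Z)\in\mf n$. By \eqref{eq:decay}, the length of $Z_j$ at $s_j\gamma(t_j)$ tends to zero. These points converge to $x$, and evaluation at $x$ is injective on $\mf n$, so $Z_j\to0$ in $\mf n$. By the invariance of $\kappa$,
\[
\ip Yv=\lim\ip{Y}{v_j}=\lim\kappa(Z_j,Y)=0\qquad\text{for all }Y\in\mf g.
\]
This contradicts the transitivity of $\G$. So $\mf q_p=T_p\M$ for every $p$. All orbits of the identity component of $\Q$ are then open, and there is only one since $\M$ is connected.

Finally, let $Y_1,Y_2\in\mf q$ be orthogonal to $\mf n$ at $p$, and let $X\in\mf n$. Since $\mf n$ is an ideal of $\mf q$, \eqref{eq:koszul} gives $\ip{[Y_1,Y_2]}{X}=2\ip{\nabla_{Y_1}X}{Y_2}$ at $p$. This vanishes by Proposition \ref{prop:hess} and the equality case of Lemma \ref{lem:volume}.
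\end{proof}

\section{Structure of the remaining spaces}

By Theorem \ref{thm:B}, we may present $\M$ as a homogeneous space of the identity component of $\Q$. We now show that the semisimple part of $\mf q$ lies in the isotropy. Fix $p\in\M$ and let
\[
\mf u=\{Y\in\mf q:Y_p\perp\mf n_p\}.
\]
This is a subalgebra containing the isotropy algebra $\mf h\subseteq\mf q$ of $p$, and $\mf q=\mf u\ltimes\mf n$. By Lemma \ref{lem:parabolic}(2), $\mf u\simeq\mf q/\mf n$ has an $\ad(\mf u)$-invariant inner product, which we denote by $(\cdot,\cdot)$.

Give $\mf n\simeq\mf n_p$ the inner product $g_p$, with orthonormal basis $\{X_i\}$, and give $\mf{gl}(\mf n)$ the inner product $\ip{T_1}{T_2}=\tr T_1T_2^t$. Write $\theta(Y)=\ad Y|_{\mf n}$ for $Y\in\mf u$, and note that $\theta(\mf h)$ consists of skew-symmetric maps. Let $\{Y_a\}$ be a $g_p$-orthonormal basis of an isotropy-invariant complement of $\mf h$ in $\mf u$.

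\begin{lemma}\label{lem:normal}
For every $Y\in\mf u$, the symmetric part of $\theta(Y)$ commutes with $\theta(\mf u)$. In particular, $\theta(Y)$ is normal, and it is skew-symmetric if $Y\in[\mf u,\mf u]$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ricci} to $X\in\mf n$, with $\mf m=\Span\{Y_a\}\oplus\mf n$. Since $\ad X$ is nilpotent, $B(X,X)=0$ and $H\in\mf u$. Since $\mf u$ is a subalgebra, the brackets of two of the $Y_a$ do not contribute. With $D_a=\theta(Y_a)$, the Einstein equation on $\mf n$ becomes
\begin{equation}\label{eq:einstein}
-\mathrm{Id}=R+\tfrac12\sum_a[D_a,D_a^t]-\tfrac12\bigl(\theta(H)+\theta(H)^t\bigr),
\end{equation}
where $R$ is the symmetric map given by
\[
\ip{RX}{X}=-\tfrac12\sum_i|[X,X_i]|^2+\tfrac14\sum_{i,j}\ip{[X_i,X_j]}{X}^2.
\]
Let $\mu\in\mf n^*\otimes\mf n^*\otimes\mf n$ be the bracket of $\mf n$, and $\pi$ the natural representation of $\mf{gl}(\mf n)$ on this space. It satisfies $\pi(T^t)=\pi(T)^t$. For symmetric $T$ we have $\tr RT=\frac14\ip{\pi(T)\mu}{\mu}$, as one sees by diagonalising $T$. A derivation $Z$ has $\pi(Z)\mu=0$, and therefore $\tr R[Z,Z^t]=\frac14|\pi(Z^t)\mu|^2\geq0$.

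Let $Z_1,\dots,Z_\ell$ be the images under $\theta$ of a $(\cdot,\cdot)$-orthonormal basis of $\mf u$, and set $E=\sum_j[Z_j,Z_j^t]$. Then $E$ is symmetric and traceless, $\tr RE\geq0$, and
\[
\tr TE=\sum_j\ip{[T,Z_j]}{Z_j}\qquad\text{for all }T\in\mf{gl}(\mf n).
\]
For $D\in\theta(\mf u)$ we have $[D,Z_j]=\sum_k\omega_{jk}Z_k$ with $\omega$ skew-symmetric. Hence $\tr DE=0$. Since $[D+D^t,\cdot\,]$ is a symmetric operator on $\mf{gl}(\mf n)$, we also get $\sum_j\ip{[D,Z_j]}{[D+D^t,Z_j]}=0$. It follows that
\[
\tr\bigl([D,D^t]E\bigr)=\sum_j\bigl(|[D^t,Z_j]|^2-|[D,Z_j]|^2\bigr)=\sum_j|[D+D^t,Z_j]|^2.
\]
Tracing \eqref{eq:einstein} against $E$ now yields
\[
0=\tr RE+\tfrac12\sum_{a,j}|[D_a+D_a^t,Z_j]|^2,
\]
so every $[D_a+D_a^t,Z_j]$ vanishes. As $\mf h$ and the $Y_a$ span $\mf u$, this proves the first claim. Transposing, the symmetric parts also commute with $\theta(\mf u)^t$. So the commutator of two elements of $\theta(\mf u)$ equals the commutator of their skew-symmetric parts.
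\end{proof}

\begin{lemma}\label{lem:isotropy}
If $Y\in\mf u$ and $\theta(Y)$ is skew-symmetric, then $Y\in\mf h$.
\end{lemma}

\begin{proof}
Such $Y$ form a subspace of $\mf u$ which contains $[\mf u,\mf u]$ by Lemma \ref{lem:normal}, and is therefore an ideal. Let $\{C_j\}$ be a $(\cdot,\cdot)$-orthonormal basis of it, and consider the function $\psi=\frac12\sum_j|C_j|^2$ on $\M$. For any $X\in\mf q$,
\[
X\psi=\sum_j\ip{[X,C_j]}{C_j},\qquad XX\psi=\sum_j\bigl(|[X,C_j]|^2+\ip{[X,[X,C_j]]}{C_j}\bigr).
\]
If $X\in\mf u$, then $X\psi$ vanishes identically, because $\ad X$ has a skew-symmetric matrix in the basis $\{C_j\}$. If $X\in\mf n$, then at $p$ we have $X\psi=0$ and $XX\psi=\sum_j|\theta(C_j)X|^2$, because $\mf n$ is an ideal orthogonal to $\mf u$ at $p$. So $p$ is a critical point of $\psi$, and
\[
\Delta\psi(p)=\sum_aY_aY_a\psi(p)+\sum_iX_iX_i\psi(p)=\sum_j|\theta(C_j)|^2.
\]
On the other hand, since $\theta(C_j)$ is skew-symmetric, \eqref{eq:koszul} gives $\ip{\nabla_{X_i}C_j}{X_k}=-\ip{\theta(C_j)X_i}{X_k}$ at $p$. Hence $|\nabla C_j|^2\geq|\theta(C_j)|^2$ there, and \eqref{eq:bochner} gives
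\[
\Delta\psi(p)\geq\sum_j|\theta(C_j)|^2+2\psi(p).
\]
Thus $\psi(p)=0$, that is, every $C_j$ vanishes at $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

It remains to exhibit a simply transitive solvable group.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Scale $g$ so that $\Ric(g)=-g$, and keep the notation of \S4. By Lemmas \ref{lem:normal} and \ref{lem:isotropy}, $[\mf u,\mf u]\subseteq\mf h$. So $\mf h$ is an ideal of $\mf u$, as is its $(\cdot,\cdot)$-orthogonal complement $\mf a$, and $[\mf a,\mf a]\subseteq\mf a\cap\mf h=0$. The subalgebra $\mf s=\mf a\ltimes\mf n$ is therefore solvable. It is complementary to $\mf h$ in $\mf q$, so evaluation $\mf s\to T_p\M$ is an isomorphism by Theorem \ref{thm:B}.

Let $\mathsf S$ be the corresponding simply-connected group, acting on $\M$ by isometries. As $\mf a$ is abelian and $\mf n$ is nilpotent, $(A,X)\mapsto\exp A\exp X$ is a diffeomorphism from $\mf a\times\mf n\simeq\R^n$ onto $\mathsf S$. The orbit $\mathsf S\cdot p$ is open, and it is complete because it is homogeneous. Hence it is all of $\M$.

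Suppose that $s=\exp A\exp X$ fixes $p$. Then $s_*|_{\mf n}=e^{-\theta(A)}e^{-\ad X}|_{\mf n}$ is orthogonal. It has the same eigenvalues as $e^{-\theta(A)}$, since both factors preserve the lower central series of $\mf n$ and the second acts trivially on its successive quotients. So $\theta(A)$ has purely imaginary eigenvalues. Being normal by Lemma \ref{lem:normal}, it is skew-symmetric, and Lemma \ref{lem:isotropy} gives $A\in\mf a\cap\mf h=0$. Then $X=0$ by Lemma \ref{lem:parabolic}(4).

The orbit map $\mathsf S\to\M$ is therefore a diffeomorphism, and it pulls $g$ back to a left-invariant metric on $\mathsf S\simeq\R^n$.
\end{proof}

\end{document}
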